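\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{fullpage}
\usepackage[square, comma, numbers, sort&compress]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}

\title{Downstream Effects of Affirmative Action: A Short Proof of Impossibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the two-stage model of Kannan, Roth and Ziani, in which 1) a college admits students using a noisy exam, and 2) a Bayesian employer hires graduates using a noisy grade. Their main result is that when two groups have different Gaussian type distributions and grades are informative, no non-zero monotone admissions rules can make hiring group blind, or provide equal opportunity, over an interval of hiring costs. We give a self-contained proof that takes about a page and handles deterministic and randomized rules together. The employer's posterior mean is an analytic function of the grade, so its values on an interval determine its asymptote. That asymptote does not depend on the admissions rule, and it determines the group's type distribution. The proof shows slightly more than was known: each fairness goal can hold at only finitely many costs in a bounded interval.
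\end{abstract}

\section{Introduction}

An employer who hires a college graduate learns something from her grades, and something from the fact that she was admitted. By choosing a different admissions rule for each demographic group, a college can therefore influence how its graduates are treated. Kannan, Roth and Ziani \cite{KRZ} asked whether this influence suffices for either of two goals:
\begin{enumerate}
\item \textbf{Equal opportunity}: Two applicants of the same ability have the same chance of being admitted and then hired, whatever their groups.
\item \textbf{Irrelevance of Group Membership (IGM)}: Two graduates with the same grade receive the same hiring decision, whatever their groups.
\end{enumerate}
They proved that if grades are informative and the employer's hiring cost ranges over an interval, then each goal is out of reach, even on its own. In this paper, we give a short proof of both statements.

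The idea is to look at students with very high grades. For such a student, the chance of admission is nearly constant across all the abilities she might plausibly have, so learning that she was admitted tells the employer almost nothing. He evaluates her as if there had been no admissions stage, and his evaluation then depends on her group. Analyticity carries this discrepancy from very high grades back to every interval of grades.

\subsection{Limitations}
We keep the model of \cite{KRZ}, and with it the assumptions that types are Gaussian, that signals are unbiased, and that college does not change a student's type. As there, the results concern exact fairness. They give no lower bound on how badly a goal must fail.

\subsection{Our Results}
Our Theorems~\ref{thm:igm} and~\ref{thm:eo} contain Theorems 1 and 2 of \cite{KRZ}, together with their extension to randomized monotone rules \cite[Appendix C]{KRZ}.

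The original proof for IGM has several stages. It first establishes regularity of the posterior mean, through a closed form and bounds on the Gaussian hazard rate for threshold rules, and through a separate calculation for randomized rules. It then derives a differential recursion for the posterior moments, matches all moments across groups by induction, and invokes uniqueness in the moment problem. Finally, it deduces that the admitted students of the two groups have the same type distribution, and refutes this by comparing tails.

We use none of these stages. We work only with the posterior mean, and read three of its properties directly from Bayes' rule (Lemma~\ref{lem:mean}). The theorem on IGM follows in a few lines, and the theorem on equal opportunity follows from it by subtracting two equations. Our tools are monotone and dominated convergence, and the identity theorem: two real analytic functions on $\reals$ that agree at infinitely many points of a bounded interval agree everywhere.

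The Appendix, which the main proof does not use, shows that some multiplicity of costs is needed. At a single cost, equal opportunity can be achieved, contrary to a conjecture in \cite{KRZ}.

\subsection{Related Work}
The closest work is \cite{KRZ} itself. Its results are surveyed by Zhang and Liu \cite{ZL}, and we know of no other proof of them. We take two ideas from it: that a monotone rule admits very high types with a probability tending to a positive limit, and that equal opportunity can be reduced to IGM by letting the type grow. Our version of that reduction takes a difference between two costs where theirs takes a derivative, so it needs no smoothness of the hiring cutoffs.

Our argument also draws on two older streams of research. In Gaussian estimation, writing the posterior mean as a ratio of Laplace transforms is a form of Tweedie's formula \cite{Robbins,Efron}, and the monotonicity and analyticity of the posterior mean are well known; see Dytso, Poor and Shamai \cite{DPS}. We prove the little that we need. In econometrics, recovering parameters from a limit in which selection bias vanishes is called \emph{identification at infinity}; see Chamberlain \cite{Chamberlain}, Heckman \cite{Heckman}, and D'Haultf{\oe}uille and Maurel \cite{DM}. Our contribution is to observe that these two ideas together give the impossibility theorem directly.

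\section{Model}
A student from group $i \in \{1,2\}$ has a type $T_i \sim \mathcal{N}(\mu_i,\sigma_i^2)$ with $\sigma_i>0$. We assume throughout that the priors are distinct: $(\mu_1,\sigma_1) \neq (\mu_2,\sigma_2)$. We write $\phi$ and $\Phi$ for the standard normal density and distribution function.

The student's exam score is $S_i = T_i + X$, where $X \sim \mathcal{N}(0,1)$, and the college admits her with probability $A_i(S_i)$. Each rule $A_i : \reals \to [0,1]$ is non-decreasing and not identically zero.\footnote{If a group is never admitted, its posterior is undefined. Equal opportunity then holds only if the other group is never admitted either, since by Lemma~\ref{lem:mean} a non-zero rule leads to hiring with positive probability.} Her grade is $G_i = T_i + Y$, where $Y \sim \mathcal{N}(0,\gamma^2)$ and $0<\gamma<\infty$ is common to both groups. The variables $T_i$, $X$, $Y$ and the college's randomness are independent. An employer with hiring cost $C$ hires a graduate with grade $g$ exactly when
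\[
e_i(g) := \E\left[T_i \mid G_i = g,\ \text{admitted}\right] \geq C.
\]

\begin{definition}[Equal opportunity]
Equal opportunity holds at $C$ if, for every $t \in \reals$, the probability $\Pr\left[\text{admitted and } e_i(G_i) \geq C \mid T_i = t\right]$ is the same for $i=1$ and $i=2$.
\end{definition}

\begin{definition}[Irrelevance of Group Membership]
IGM holds at $C$ if, for every $g \in \reals$, we have $e_1(g) \geq C \Leftrightarrow e_2(g) \geq C$.
\end{definition}

\section{Inference Preliminaries}

Let $x_i(t) = \E[A_i(t+X)]$ be the probability that a student of type $t$ is admitted. Since $A_i$ is non-decreasing and positive on a half-line,
\begin{equation}\label{eq:x}
x_i \text{ is non-decreasing, and } 0 < x_i(t) \leq 1 \text{ for all } t.
\end{equation}
This is all that the main proof uses about admissions. Dividing types, grades and costs by $\gamma$ preserves \eqref{eq:x}, keeps the priors Gaussian and distinct, and changes no hiring decision. So from now on we take $\gamma = 1$.

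Let
\[
m_i(g) = \frac{\mu_i + \sigma_i^2 g}{1+\sigma_i^2},
\]
which would be the posterior mean if everybody were admitted.

\begin{lemma}\label{lem:mean}
For each group $i$:
\begin{enumerate}
\item[(a)] $e_i$ is real analytic on $\reals$;
\item[(b)] $e_i$ is a strictly increasing bijection from $\reals$ to $\reals$;
\item[(c)] $e_i(g) - m_i(g) \to 0$ as $g \to +\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $i$. By Bayes' rule, the posterior density of the type is proportional to $x(t)\,\phi\big(\frac{t-\mu}{\sigma}\big)\,\phi(g-t)$. Hence
\[
e(g) = \frac{\int t\, e^{gt} w(t)\,dt}{\int e^{gt} w(t)\,dt},
\qquad \text{where } w(t) = x(t)\,\phi\Big(\frac{t-\mu}{\sigma}\Big)\,\phi(t).
\]

(a) Since $0 < w \leq \phi$, we have $\int e^{r|t|} w(t)\,dt < \infty$ for every $r$. We may therefore expand $e^{gt}$ and integrate term by term. The numerator and denominator are everywhere convergent power series in $g$, and the denominator is positive.

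(b) For any $C \in \reals$, the difference $e(g)-C$ has the sign of the continuous function
\[
F(g) = \int (t-C)\, e^{g(t-C)}\, w(t)\,dt.
\]
For each $t \neq C$, the integrand is strictly increasing in $g$. As $g \to +\infty$, it tends to $+\infty$ for $t>C$ and to $0$ for $t<C$, so $F(g) \to +\infty$ by monotone convergence. Symmetrically, $F(g) \to -\infty$ as $g \to -\infty$. Thus $e$ crosses every level $C$ exactly once, and from below.

(c) After completing the square, the posterior density is proportional to $x(t)\,\phi\big(\frac{t-m(g)}{\tau}\big)$, where $\tau^2 = \sigma^2/(1+\sigma^2)$. So, with $Z \sim \mathcal{N}(0,1)$,
\begin{equation}\label{eq:gap}
e(g) - m(g) = \tau\,\frac{\E\left[Z\, x(m(g)+\tau Z)\right]}{\E\left[x(m(g)+\tau Z)\right]}.
\end{equation}
By \eqref{eq:x}, $x$ is bounded and has a limit $\ell>0$ at $+\infty$. As $g \to +\infty$ we have $m(g) \to +\infty$, so by dominated convergence the fraction tends to $\ell\,\E[Z]/\ell = 0$.
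\end{proof}

By part (b), the employer hires a graduate from group $i$ exactly when her grade is at least the \emph{cutoff} $g_i^*(C) := e_i^{-1}(C)$, which is strictly increasing in $C$. In particular, IGM holds at $C$ if and only if $g_1^*(C) = g_2^*(C)$.

\section{The Multiple Threshold Case}

\subsection{IGM is Impossible}
We show that agreement at many costs forces the two posterior means to share an asymptote.

\begin{theorem}\label{thm:igm}
IGM holds at only finitely many costs in any bounded interval. In particular, it cannot hold at all $C \in (C^-,C^+)$, for any $C^- < C^+$.
\end{theorem}

\begin{proof}
Suppose IGM holds at infinitely many costs in $[C^-,C^+]$. The corresponding common cutoffs are infinitely many points of $[g_1^*(C^-), g_1^*(C^+)]$ at which $e_1 = e_2$. By Lemma~\ref{lem:mean}(a) and the identity theorem, $e_1 = e_2$ everywhere. By Lemma~\ref{lem:mean}(c), the affine function $m_1 - m_2$ tends to $0$ at $+\infty$, so $m_1 = m_2$. Comparing slopes gives $\sigma_1 = \sigma_2$, and comparing intercepts then gives $\mu_1 = \mu_2$. This contradicts the distinctness of the priors.
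\end{proof}

The \emph{strong} IGM condition of \cite{KRZ} asks that the two posterior distributions coincide at every grade. It implies IGM at every cost, so Theorem~\ref{thm:igm} rules it out as well.

\subsection{Equal Opportunity is Impossible}
Consider the students who are hired at one cost but not at a higher one. Their grades lie in a window between two cutoffs. A very high type is far more likely to land in the window with the higher top end, and admissions cannot make up the difference.

\begin{lemma}\label{lem:reduction}
If equal opportunity holds at two costs $C' < C$, then IGM holds at $C$.
\end{lemma}

\begin{proof}
Let $a_i = g_i^*(C')$ and $b_i = g_i^*(C)$, so that $a_i < b_i$. Suppose $b_1 \neq b_2$, say $b_1 < b_2$. Subtracting the equal opportunity conditions at the two costs gives, for all $t$,
\[
x_1(t) \int_{a_1}^{b_1} \phi(g-t)\,dg = x_2(t) \int_{a_2}^{b_2} \phi(g-t)\,dg.
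\]
Multiplying by $e^{t^2/2 - b_1 t}$, we obtain
\[
x_1(t) \int_{a_1}^{b_1} e^{(g-b_1)t}\,\phi(g)\,dg = x_2(t) \int_{a_2}^{b_2} e^{(g-b_1)t}\,\phi(g)\,dg.
\]
For $t \geq 0$, the left side is at most $1$. The right side tends to $+\infty$ with $t$, because $x_2(t) \geq x_2(0) > 0$ and the range of integration contains an interval on which $g > b_1$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:eo}
Equal opportunity holds at only finitely many costs in any bounded interval. In particular, it cannot hold at all $C \in (C^-,C^+)$, for any $C^- < C^+$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduction}, IGM holds at every cost at which equal opportunity holds, except possibly the smallest. Now apply Theorem~\ref{thm:igm}.
\end{proof}

\section{Conclusion}
An admissions rule can bend the employer's posterior mean, but it cannot move the asymptote, and the asymptote identifies the group. The proof also shows why the two positive results of \cite{KRZ} for an interval of costs escape. With a noiseless exam, $x_i$ can vanish on a half-line, so part (b) of Lemma~\ref{lem:mean} fails and the employer may hire every graduate. Without grades, the employer sees no signal that can be sent to infinity, so part (c) has no analogue.

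A natural remaining question is quantitative: how closely can a college approximate either goal over an interval of costs, if it must admit a given fraction of each group?

\appendix

\section{Equal opportunity in the single threshold case}

Kannan, Roth and Ziani show that IGM can be achieved at any single cost, and conjecture that equal opportunity cannot. They observe that when grades and exams are equally noisy, equal opportunity would hold if each group's admissions threshold were the other group's grade cutoff \cite[Appendix B]{KRZ}. We show that such thresholds always exist.

\begin{claim}
Suppose the college sets $\gamma = 1$, the standard deviation of the exam noise. For any priors and any cost $C$, there are $\beta_1,\beta_2 \in \reals$ such that admitting students of group $i$ exactly when $S_i \geq \beta_i$ gives equal opportunity at $C$.
\end{claim}

\begin{proof}
For $\beta \in [-\infty,\infty)$, let $h_i(\beta) \in \reals$ be the cutoff $g_i^*(C)$ under admissions threshold $\beta$, that is, when $x_i(t) = \Phi(t-\beta)$. Here $\beta = -\infty$ means that everybody is admitted.

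Each $h_i$ is continuous on $[-\infty,\infty)$. Indeed, for fixed $g$, the value $e_i(g)$ is continuous in $\beta$ by \eqref{eq:gap} and dominated convergence. So if $h$ is the cutoff at $\beta$ and $\epsilon>0$, the inequalities $e_i(h-\epsilon) < C < e_i(h+\epsilon)$ persist at all thresholds near $\beta$.

Also, $h_1$ is bounded above. The numerator in \eqref{eq:gap} equals $\E\left[Z\,\big(x(m(g)+\tau Z) - x(m(g))\big)\right]$, which is non-negative because $x$ is non-decreasing. Hence $e_1 \geq m_1$ at every threshold, and $h_1 \leq k := m_1^{-1}(C)$.

It follows that $h_2 \circ h_1$ is continuous on $\reals$, with values in the compact set $h_2([-\infty,k]) \subset \reals$. By the intermediate value theorem it has a fixed point $\beta_1$. Put $\beta_2 = h_1(\beta_1)$. With these thresholds, $g_1^*(C) = \beta_2$ and $g_2^*(C) = \beta_1$. A student of type $t$ from either group is then admitted and hired with probability $\Phi(t-\beta_1)\,\Phi(t-\beta_2)$.
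\end{proof}

\end{document}
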